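\documentclass[11pt]{article}
\usepackage{a4,amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\labelenumi}{(\alph{enumi})}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\newcommand{\BA}{\mathbb{A}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BN}{\mathbb{N}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\CK}{\mathcal{K}}
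\newcommand{\CM}{\mathcal{M}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\Fa}{\mathfrak{a}}
\newcommand{\Fm}{\mathfrak{m}}
\newcommand{\Fn}{\mathfrak{n}}
\newcommand{\Fo}{\mathfrak{o}}
\newcommand{\Fq}{\mathfrak{q}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\oP}{\overline{P}}
\newcommand{\oX}{\overline{X}}
\newcommand{\dbl}{[\![}
\newcommand{\dbr}{]\!]}
\newcommand{\dpl}{(\!(}
\newcommand{\dpr}{)\!)}

\begin{document}

\title{An Ax--Kochen Theorem for Period Rings\\ in Mixed and Equal Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fontaine's theory over a $p$-adic field and Hodge-Pink theory over $\BF_q\dpl z\dpr$ are related by a dictionary. We show that for large $p$ a substantial part of this dictionary is a theorem. Let $P=\bigoplus_d(B^+)^{\phi=\pi^d}$ be the graded period ring of a local field, that is, the homogeneous coordinate ring of the Fargues-Fontaine curve. We prove that the solvability in $P$ of a system of homogeneous equations and inequations with coefficients in $\BZ[\pi]$ depends only on the residue field, once $p$ exceeds a bound determined by the system. The system may contain parameters from the local field, quantified in an arbitrary way. As an application, for large $p$ a family of Hodge-Pink structures stays in the admissible locus of Hartl's period space if and only if its $p$-adic counterpart does. The main tools are a Frobenius equivariant coefficient ring for the ultraproduct of the rings $A_{\rm inf}$, and a positivity theorem on the curve which both theories have as their limit for $p\to\infty$.
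\end{abstract}

\tableofcontents

\subsection*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Fontaine's theory of crystalline periods has a counterpart in equal characteristic. It goes back to Pink~\cite{Pink} and was developed by Hartl-Pink~\cite{HP}, Genestier-Lafforgue~\cite{GL} and Hartl~\cite{Hartl}. In \cite{Hartl} Hartl proved the counterpart of the theorem of Colmez and Fontaine~\cite{CF}, constructed period spaces, and settled for them the conjecture of Rapoport and Zink~\cite{RZ}. He expected that the arguments could be carried over to $p$-adic fields, and he compiled a dictionary between the two theories~\cite{Dict}. The $p$-adic results were later obtained in \cite{Faltings,HartlRZ,KL}. Fargues and Fontaine~\cite{FF} then showed that both theories are governed by a single graded ring, which we now recall.

Let $E$ be a non-archimedean local field with uniformizer $\pi$ and residue field $\BF_q$ of characteristic $p$. Let $F\supset\BF_q$ be algebraically closed and complete for a non-trivial real valuation. Let $A$ be the ring of ramified Witt vectors $W_{\CO_E}(\CO_F)$, which is $\CO_F\dbl\pi\dbr$ if $E$ has characteristic $p$. Its Frobenius $\phi$ extends to a Fr\'echet completion $B^+$ of $A[\frac1\pi]$, and one sets
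\[
P\;=\;\bigoplus_{d\ge0}P_d\,,\qquad P_d\;=\;(B^+)^{\phi=\pi^d}\,,\qquad X\;=\;\Proj P\,.
\]
For $E=\BQ_p$ and $F=\mathbb{C}_p^\flat$ the space $P_d$ is $(B^+_{cris})^{\phi=p^d}$. For $E=\BF_q\dpl z\dpr$ it is the space of Frobenius invariants of the $\sigma$-module $\CO(d)$ from \cite[\S1.4]{Hartl}. Morphisms between vector bundles on $X$, maps from $X$ to varieties, and the failure of admissibility at a point of a period space are all described by polynomial equations in $P$.

The dictionary tells us how to translate such equations, but not whether their solvability is preserved. For equations in $P_0=E$ this is the theorem of Ax-Kochen~\cite{AK} and Ershov~\cite{Ershov}. It does not extend formally to higher degrees. For $d\ge1$ the space $P_d$ has infinite dimension over $E$, and one equation in $P$ stands for infinitely many conditions on elements of $F$ which involve all their $q$-power roots. In this article we prove a transfer principle for $P$. To state it we make the following

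\bigskip\noindent
{\bf Definition.} Let $h=(h_1,\ldots,h_m)$ be variables of degree $0$, and let $x=(x_1,\ldots,x_k)$ be variables of degrees $d_1,\ldots,d_k\ge0$. A \emph{period system} $S(h,x)$ is a finite list of conditions of the following two kinds:
\begin{enumerate}
\item equations $f=0$ with $f\in\BZ[z,h][x]$ homogeneous,
\item conditions that certain $x_j$ of the same degree be linearly independent over $P_0$.
\end{enumerate}
A \emph{period sentence} is a first order sentence in the language of valued fields, enlarged by a constant $z$ and by a predicate ${\rm Sol}_S(h)$ for each period system $S$. We interpret it in $(E,\pi,F)$ as follows. Quantifiers range over $E$, the constant $z$ is $\pi$, and ${\rm Sol}_S(h)$ says that $S(h,x)$ has a solution $x\in\prod_jP_{d_j}$.

\bigskip

Note that (b) for a single variable allows us to impose inequations. Our main result is

\bigskip\noindent
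{\bf Theorem~\ref{ThmMain}.} {\it For every period sentence $\psi$ there is a bound $p_0$ with the following property. Let $E$ and $E'$ be local fields with uniformizers $\pi$ and $\pi'$ and with the same residue field $\BF_q$, of characteristic $p>p_0$. Then for every $F$ the sentence $\psi$ holds in $(E,\pi,F)$ if and only if it holds in $(E',\pi',F)$.}

\bigskip

The bound depends neither on $q$, nor on the ramification of $E$, nor on $F$. The basic case is $E=\BQ_p$ and $E'=\BF_p\dpl z\dpr$. In Chapter~\ref{ChaptApplications} we apply the theorem to the existence of maps of given degree from $X$ to a variety, and to period spaces. A subscheme $W$ of a flag variety defines a family of Hodge-Pink structures, and we call it \emph{admissible} if all the associated modifications of the trivial bundle on $X$ are semistable.

\bigskip\noindent
{\bf Theorem.} {\it (Special case of Theorem~\ref{ThmPeriodSpaces}.) Let $W$ be a locally closed subscheme of a flag variety of $\GL_n$ over $\BZ[z]$. For all large $p$ and all $F$, the family $W$ is admissible over $\BQ_p$ if and only if it is admissible over $\BF_p\dpl z\dpr$.}

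\bigskip

Like Ax and Kochen we pass to an ultraproduct in which $p$ tends to infinity. The proof then has three steps. The first compares the rings $A$ modulo powers of $\pi$.

\bigskip\noindent
{\bf Theorem~\ref{ThmAinf}.} {\it Fix $n$ and a first order sentence about rings with an endomorphism and a constant. If $p$ is large, then it holds in $(A/\pi^n,\phi,\pi)$ if and only if it holds in $(\CO_F[z]/z^n,\phi,z)$.}

\bigskip

It follows from the proof that the two curves have a common limit $\oX$, a complete curve over a field of characteristic zero. This transfers approximate solutions of bounded size. To make them exact one needs the vanishing of obstructions, which is the second step.

\bigskip\noindent
{\bf Theorem~\ref{ThmPositivity}.} {\it If $f$ is a dominant morphism from $\oX$ to a smooth variety $V$ over the field of constants of $\oX$, then all slopes of $f^\ast T_V$ are positive.}

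\bigskip

The third step deals with solutions that degenerate as $p$ grows. They cannot be avoided in the presence of inequations or parameters. We show in Theorem~\ref{ThmModels} that every solution lies on a smooth model in whose special fiber its limit is Zariski dense. This uses the positivity theorem once more, through a finiteness statement of Northcott type.

\medskip

Let us indicate the closest earlier work. B\'elair, Macintyre and Scanlon~\cite{BMS} proved an Ax-Kochen theorem for the Witt vectors of a \emph{field} with their Frobenius. Theorem~\ref{ThmAinf} treats the truncated Witt vectors of a valuation ring, where the new difficulty is integrality. Ultraproducts of valued fields with Frobenius were studied by Hrushovski~\cite{Hrushovski}. For fixed $p$, Jahnke-Kartas~\cite{JK} and Rideau-Kikuchi, Scanlon and Simon~\cite{RSS} relate the model theory of $F$ to that of the residue fields of $X$. Li-Huerta~\cite{LiHuerta} compares the curves in the two characteristics when $p$ is fixed and the ramification of $E$ tends to infinity. Our positivity theorem adapts the algebraicity argument of Bogomolov-McQuillan~\cite{BM} and Bost~\cite{Bost}. The third step adapts the smoothening methods of N\'eron, Artin and Popescu \cite{BLR,Artin,Popescu}. That positive tangent slopes imply smoothness of the space of maps from $X$ is the Jacobian criterion of Fargues and Scholze~\cite[IV.4]{FS}, and Proposition~\ref{PropHensel} is an elementary relative of it.

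The theorem has two limitations. The bound $p_0$ is not effective. And while quantifiers over $E$ are arbitrary, those over $P_d$ for $d\ge1$ occur only inside the predicates ${\rm Sol}_S$. We do not know whether the full first order theory of $P$ transfers; see Remark~\ref{RemOpen}. The facts we use from model theory and valuation theory are collected in an appendix.

\section{The Limit Curve}\label{ChaptLimit}

In this chapter we construct the limit of the curves $X$ for $p\to\infty$. We show that it does not remember the characteristic of $E$, and we prove the positivity theorem.

\subsection{Notation}\label{SectNotation}

Let $E,\pi,q,F,A,\phi$ be as in the introduction. We denote by $v$ the valuation of $F$ and by $\Fm_F$ the maximal ideal of $\CO_F$. We fix $\varpi\in\Fm_F\smallsetminus\{0\}$ and normalize $v(\varpi)=1$. For real $r>0$ the formula
\[
\nu_r\Bigl(\sum_i[x_i]\pi^i\Bigr)\;:=\;\inf_i\,\bigl(v(x_i)/r+i\bigr)
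\]
defines a valuation on $A[\frac1\pi]$. The ring $B^+$ is the completion with respect to all $\nu_r$, and they extend to valuations on $B^+$. We abbreviate $\nu:=\nu_1$. For $b\in P_d$ we have $\nu_{qr}(b)=\nu_r(b)-d$. Since $\nu_r$ is non-increasing in $r$, this gives
\begin{equation}\label{EqNorms}
\nu(b)-d\;\le\;\nu_r(b)\;\le\;\nu(b)\qquad\text{for }b\in P_d\text{ and }1\le r\le q\,.
\end{equation}
In particular $P_d$ is complete for $\nu$. We use the following facts, valid in both characteristics; see \cite[Chapters 4, 6 and 8]{FF} and \cite[II.2]{FS}.

\begin{itemize}
\item[(P1)] We have $P_0=E$, and for $d\ge1$ every element of $P_d$ is a product of $d$ elements of $P_1$.
\item[(P2)] The map $\Fm_F\to P_1$, $u\mapsto \ell(u):=\sum_{n\in\BZ}[u^{q^{-n}}]\pi^n$ is bijective.
\item[(P3)] Let $0\ne t\in P_1$. There are a complete algebraically closed extension $(C,\nu_C)$ of $(E,\nu)$, a number $r\in[1,q)$, and a continuous homomorphism of $E$-algebras $\theta:B^+\to C$ with $\nu_C(\theta[a])=v(a)/r$, such that the sequence
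$0\to P_{d-1}\xrightarrow{\;t\;}P_d\xrightarrow{\;\theta\;}C\to0$
is exact for all $d\ge1$.
\item[(P4)] The scheme $X$ is a complete curve with $H^0(X,\CO(d))=P_d$. Every non-zero vector bundle of degree $\ge0$ on $X$ has a non-zero section.
\end{itemize}
The last assertion follows from the classification of vector bundles. We need two estimates that are uniform in $E$ and $F$.

\begin{lemma}\label{LemmaTheta}
In {\rm(P3)} every $c\in C$ equals $\theta(b)$ for some $b\in P_1$ with $\nu(b)\ge\nu_C(c)$.
\end{lemma}

\begin{proof}
Let $c\ne0$. The preimages of $c$ form a coset of $Et$. As $E$ is locally compact, we can choose a preimage $b=\ell(u)$ for which $\nu_r(b)$ is maximal. By (\ref{EqNorms}) it suffices to show $\nu_r(b)=\nu_C(c)$. Assume instead that $\nu_r(b)<\nu_C(c)$.

The $n$-th term of $\ell(u)$ has valuation $q^{-n}v(u)/r+n$, which is strictly convex in $n$. The dominant terms cancel under $\theta$, so there are exactly two of them and they are adjacent. The same holds for $t=\ell(w)$. After multiplying $c$ and $t$ by powers of $\pi$, the dominant terms are in both cases those with $n=0,1$. Then $v(u)=v(w)$, and both $\theta[u^{1-1/q}]$ and $\theta[w^{1-1/q}]$ equal $-\pi$ times a $1$-unit. Hence $(u/w)^{q-1}\equiv1$, that is, $u/w\equiv\lambda$ modulo $\Fm_F$ for some $\lambda\in\BF_q^\times$. So $\nu_r(b-[\lambda]t)>\nu_r(b)$, a contradiction.
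\end{proof}

The ring $A_\varpi:=A/[\varpi]$ is $\pi$-adically complete and has no $\pi$-torsion. We put $P_d^\circ:=A_\varpi^{\phi=\pi^d}$.

\begin{lemma}\label{LemmaReduction}
{\rm(Compare \cite[\S11.1]{FF}.)}
\begin{enumerate}
\item Reduction modulo $[\varpi]$ induces an isomorphism $P_d\cong P_d^\circ[\frac1\pi]$. Under it, $\nu$ and the $\pi$-adic order differ by at most a constant which depends only on $d$.
\item We have $P_d^\circ/\pi^n=(A_\varpi/\pi^n)^{\phi=\pi^d}$ for all $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The $\pi$-adic order of the image of $x=\sum[x_i]\pi^i$ in $A_\varpi[\frac1\pi]$ is the least $i$ with $v(x_i)<1$. It is larger than $\nu(x)-1$. So the reduction map extends to $B^+$, and its kernel is the closure of $[\varpi]A[\frac1\pi]$. For $x$ in this kernel and $r\le1$ we have $r\nu_r(x)\ge1-r+r\nu(x)$. For $0\ne b\in P_d$, on the other hand, $r\nu_r(b)$ tends to $0$ as $r\to0$. This proves injectivity.

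Now lift an element of $P_d^\circ$ to $x\in A$ and put $y:=\phi(x)-\pi^dx\in[\varpi]A$. Then
\[
b\;:=\;x+\sum_{n\ge0}\pi^{-d(n+1)}\phi^n(y)
\]
lies in $P_d$ and has the same reduction as $x$. The $n$-th summand has $\nu\ge2^n-d(n+1)$. So $\nu(b)$ is bounded below in terms of $d$.

(b) It suffices to show that $\phi-\pi^d$ is surjective on $A$. For $d\ge1$ a right inverse is $\sum_{k\ge0}\pi^{dk}\phi^{-k-1}$. For $d=0$ one successively solves Artin-Schreier equations in $\CO_F$.
\end{proof}

\subsection{Ultraproducts of Period Rings}\label{SectUltra}

Until the end of Chapter~\ref{ChaptTransfer} we fix a sequence $(E_i,\pi_i,F_i,\varpi_i)_{i\in\BN}$ whose residue characteristics tend to infinity, and a non-principal ultrafilter on $\BN$. A star denotes the ultraproduct. As explained in Appendix~\ref{AppModel}, we may and do assume that $E^\ast$ and $F^\ast$ have cardinality $\aleph_1$. The valuation $\nu$ now takes values in $\mathbb{R}^\ast$, and we call a value \emph{finite} if it lies between two integers. We denote by
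\begin{tabbing}
$\oP=R/\Fm R$\qquad\=\kill
$P^\ast$ \> the graded $E^\ast$-algebra $\bigoplus_{d\ge0}P_d^\ast$,\\[1mm]
$R=\bigoplus R_d$ \> the subring with $R_d=\{b\in P_d^\ast:\nu(b)\ge-N\text{ for some }N\in\BN\}$,\\[1mm]
$\Fo,\ \Fm,\ \kappa$ \> the valuation ring $R_0$ of $E^\ast$, its maximal ideal and its residue field,\\[1mm]
$\oP=R/\Fm R$ \> the quotient by the elements whose valuation exceeds every integer,\\[1mm]
$\oX$ \> the $\kappa$-scheme $\Proj\oP$.
\end{tabbing}
The field $\kappa$ is complete for a discrete valuation with uniformizer $\pi$. Its residue field $k_0:=(\BF_q)^\ast$ is the ultraproduct of the fields $\BF_{q_i}$ and has characteristic zero. We write $\bar b\in\oP$ for the image of $b\in R$. A homogeneous element is \emph{primitive} if its valuation is finite. Every non-zero element of $P^\ast_d$ is an $E^\ast$-multiple of a primitive one.

\begin{proposition}\label{PropR}
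\begin{enumerate}
\item The ring $\oP$ is a domain. Every primitive element of positive degree is a product of primitive elements of degree one.
\item Every finite dimensional $E^\ast$-subspace of $P_d^\ast$ has a basis in $R_d$ whose image in $\oP_d$ is linearly independent over $\kappa$.
\item For every primitive $t\in R_1$ there is a valuation ring $\Fo_t\supset\Fo$, with algebraically closed fraction field and the same value group as $\Fo$, and a homomorphism $\theta:R\to\Fo_t$ such that
$0\to R_{d-1}\xrightarrow{\;t\;}R_d\xrightarrow{\;\theta\;}\Fo_t\to0$ is exact for all $d\ge1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assertion (a) follows from (P1) and the multiplicativity of $\nu$. For (b) use that a finite dimensional normed space over a local field has an orthogonal basis, which we may scale to have valuations in $[0,1)$. In (c) let $\Fo_t\subset C^\ast$ consist of the elements whose valuation is bounded below by an integer. By (\ref{EqNorms}) we have $\theta(R)\subset\Fo_t$. By Lemma~\ref{LemmaTheta} the map $R_1\to\Fo_t$ is surjective. Multiplying by powers of an element $\tau\in R_1$ with $\theta(\tau)=1$ gives surjectivity for all $d\ge1$. The rest is (P3).
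\end{proof}

\begin{proposition}\label{PropCurve}
The space $\oP_1$ has infinite dimension over $\kappa$. The scheme $\oX$ is integral, noetherian and regular of dimension one, and its closed points correspond to the lines in $\oP_1$. If every closed point is given degree one, then principal divisors have degree zero, and every line bundle of degree $d$ is isomorphic to $\CO(d)$. For $d\ge0$ we have $H^0(\oX,\CO(d))=\oP_d$ and $H^1(\oX,\CO(d))=0$.
\end{proposition}

\begin{proof}
Reduce the sequence in Proposition~\ref{PropR}(c) modulo $\Fm$. It stays exact, so for $d\ge1$ the quotient $\oP_d/\bar t\,\oP_{d-1}$ is the residue field $\kappa_t$ of $\Fo_t$. This field is algebraically closed, hence infinite over $\kappa$. Moreover $\bar t$ is a prime element which vanishes at exactly one point of $\oX$. So homogeneous elements factor uniquely into primes of degree one, and the rings $\oP[1/\bar t\,]_0$ are principal ideal domains. This proves everything except the assertion on $H^1$.

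Let $\bar t,\bar\tau\in\oP_1$ be linearly independent. Multiplication by $\bar\tau^m$ maps $\oP_{d+m}/\bar t^m\oP_d$ onto $\oP_{d+2m}/\bar t^m\oP_{d+m}$, because it is bijective on the graded pieces for the $\bar t$-adic filtration. So the \v{C}ech complex for the complements of the zeroes of $\bar t$ and $\bar\tau$ has no $H^1$. (Compare \cite[Chapter~5]{FF}.)
\end{proof}

We denote the function field of $\oX$ by $K$. The field $\kappa$ is algebraically closed in $K$, since algebraic elements have no poles.

\subsection{Coefficient Rings Compatible with Frobenius}\label{SectCoefficient}

Let $\bO$ be the ultraproduct of the rings $\CO_{F_i}$, let $\Fn$ be its maximal ideal, and let $\sigma$ be the automorphism induced by the $q_i$-th power maps. Thus $\bO$ is a valuation ring containing $k_0$. Let $\Lambda=\bO[\phi]$ be the skew polynomial ring with $\phi a=\sigma(a)\phi$. We regard $\bO$ as a left $\Lambda$-module on which $\phi$ acts by $\sigma$.

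\begin{lemma}\label{LemmaExt}
Let $M$ be a countably generated left $\Lambda$-module without $\bO$-torsion. Then every extension of $\Lambda$-modules $0\to\bO\to M'\to M\to0$ splits.
\end{lemma}

\begin{proof}
Choose generators $e_1,e_2,\ldots$ of $M$ and lifts $e'_j\in M'$. For fixed $m$ let $N\subset\Lambda^m$ be the module of relations between $e_1,\ldots,e_m$. Applying a relation to $e'_1,\ldots,e'_m$ defines a $\Lambda$-linear map $\gamma:N\to\bO$. We show that $N$ is finitely generated, and that there is an $x\in\bO^m$ with $n(x)=\gamma(n)$ for all $n\in N$. By $\aleph_1$-saturation there is then a sequence $(x_j)$ which works for all $m$ at once, and $e_j\mapsto e'_j-x_j$ is a splitting.

1. Let $N_j\subset N$ consist of the elements of degree $\le j$ in $\phi$. The quotient $\Lambda^m_{\le j}/N_j$ is finitely generated and torsion free over $\bO$, hence free. So $N_j$ is finite free, and $N_j/\Fn N_j$ injects into $(\Lambda/\Fn\Lambda)^m_{\le j}$. The direct sum of the $N_j/\Fn N_j$ is therefore a graded submodule of a finite free module over the Rees ring of $\Lambda/\Fn\Lambda$. That ring is a skew polynomial ring in two variables over a field, so it is left noetherian. Thus $N_j=N_{j-1}+\bO\phi N_{j-1}+\Fn N_j$ for large $j$. By Nakayama's lemma $N$ is finitely generated.

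2. The ring $\Lambda/\Fn\Lambda$ is a left principal ideal domain. Choose $n_1,\ldots,n_\rho\in N$ whose images form a basis of $N/\Fn N\subset(\Lambda/\Fn\Lambda)^m$ in echelon form. We claim that the system $n_j(x)=\gamma(n_j)$, $1\le j\le\rho$, has a solution. Set the variables outside the pivot columns equal to zero. For almost all $i$ we obtain $\rho$ polynomial equations in $\rho$ unknowns over $\CO_{F_i}$. Modulo $\Fm_{F_i}$ they are triangular, with non-zero additive polynomials on the diagonal. So the scheme which they define has a finite non-empty special fiber. Along this fiber it is a relative complete intersection, hence flat. As $\CO_{F_i}$ is henselian, the scheme has a non-empty component which is finite and flat. As $F_i$ is algebraically closed, this component has an $\CO_{F_i}$-valued point. The claim follows.

3. The $\Lambda$-linear map $n\mapsto\gamma(n)-n(x)$ vanishes on the $n_j$. Since $N=\sum\Lambda n_j+\Fn N$, its image $I\subset\bO$ satisfies $I=\Fn I$. By Step 1 the module $I$ is finitely generated over $\Lambda$. It is then finitely generated over $\bO$, because $\sigma(a)\in a\bO$ for all $a\in\bO$. So $I=0$.
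\end{proof}

We call a subring of $\bO$ \emph{small} if it equals $\bO\cap F_0$ for an algebraically closed subfield $F_0=\sigma(F_0)$ of $F^\ast$ which contains $k_0$ and has countable transcendence degree over $k_0$.

\begin{proposition}\label{PropSection}
Let $B$ be a ring with an endomorphism $\phi$ and a $\phi$-invariant element $\epsilon$, such that $(B/\epsilon,\phi)=(\bO,\sigma)$. Assume that either $B=\bO[\epsilon]/\epsilon^2$, or $B$ is $\epsilon$-adically complete without $\epsilon$-torsion. Then every equivariant ring section of $B\to\bO$ over a small subring $O_0$ extends to an equivariant ring section $\bO\to B$.
\end{proposition}

\begin{proof}
Since $\bO$ has cardinality $\aleph_1$, it is the union of a continuous chain of small subrings starting with $O_0$. So it suffices to extend the section to a larger small subring $O_1$. We do this modulo $\epsilon^n$ by induction on $n$. Given an extension $O_1\to B/\epsilon^n$, pull back $B/\epsilon^{n+1}$ along it. This yields a square zero extension of $O_0$-algebras $0\to\bO\to B_1\to O_1\to0$ on which $\phi$ acts.

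By Appendix~\ref{AppValuation}\,(V1) the sequence
\[
0\longrightarrow\bO\longrightarrow\Omega_{B_1/O_0}\otimes_{B_1}O_1\longrightarrow\Omega_{O_1/O_0}\longrightarrow0
\]
is exact and $\Omega_{O_1/O_0}$ is flat over $O_1$. This module is countably generated, because its rank and the value group of $O_1$ are countable. Tensor the sequence with $\bO$ over $O_1$ and push it out along $\bO\otimes_{O_1}\bO\to\bO$. The result splits by Lemma~\ref{LemmaExt}. Hence there is an equivariant $O_0$-linear derivation $B_1\to\bO$ which is the identity on the ideal $\bO$. Its kernel is a $\phi$-stable $O_0$-subalgebra that maps isomorphically to $O_1$. This gives the extension modulo $\epsilon^{n+1}$.
\end{proof}

Choose a coefficient field $k_0\hookrightarrow(\CO_E)^\ast$ and put $\widehat A:=\varprojlim_nA^\ast/\pi^n$. By Hensel's lemma the map $k_0\to\widehat A$ extends uniquely to a section over the algebraic closure of $k_0$ in $\bO$. By uniqueness this section is equivariant. Proposition~\ref{PropSection} extends it to $s:\bO\to\widehat A$, and we obtain an isomorphism
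\begin{equation}\label{EqCoefficient}
(\bO\dbl z\dbr,\sigma)\;\xrightarrow{\;\sim\;}\;(\widehat A,\phi)\,,\qquad\sum a_nz^n\longmapsto\sum s(a_n)\pi^n\,.
\end{equation}

\begin{theorem}\label{ThmAinf}
Fix $n$ and a first order sentence about rings with an endomorphism and a constant. There is a bound $p_0$ such that for all $(E,\pi,F)$ with $p>p_0$ the sentence holds in $(A/\pi^n,\phi,\pi)$ if and only if it holds in $(\CO_F[z]/z^n,\phi,z)$.
\end{theorem}

\begin{proof}
Otherwise there is a sequence of counterexamples with $p\to\infty$. By (\ref{EqCoefficient}) the two ultraproducts are isomorphic, contradicting \L o\'s's theorem.
\end{proof}

\begin{theorem}\label{ThmLimit}
Let $\Fa$ be the radical of the ideal $\varpi\bO$. There is an isomorphism of graded rings
\[
\oP\;\cong\;\bigoplus_{d\ge0}\bigl\{\,b\in(\bO/\Fa)\dbl z\dbr[z^{-1}]:\;\sigma(b)=z^db\,\bigr\}
\]
which in degree zero is the isomorphism $\kappa\cong k_0\dpl z\dpr$ given by $\pi$ and the coefficient field. In particular $\oP$ depends on the fields $E_i$ only through their residue fields.
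\end{theorem}

\begin{proof}
By Lemma~\ref{LemmaReduction}(a) and saturation, $\oP_d=\bigl(\varprojlim_n(P_d^\circ)^\ast/\pi^n\bigr)[\frac1\pi]$. By Lemma~\ref{LemmaReduction}(b) this is the $\pi^d$-eigenspace of $\phi$ on $\widehat A_\varpi[\frac1\pi]$, where $\widehat A_\varpi:=\varprojlim_n\widehat A/([\varpi],\pi^n)$. Define $\widehat A_\Fa$ in the same way, dividing by $[a]$ for all $a\in\Fa$.

Since $q$ is infinite, $\varpi\bO\subset\Fa\subset\sigma^{-1}(\varpi)\bO$. So there is a projection $\widehat A_\varpi\to\widehat A_\Fa$, and $\phi$ induces a map in the opposite direction. Both composites equal $\phi$. Hence the projection is bijective on the $\pi^d$-eigenspaces after $\pi$ is inverted.

Finally, every element of $\Fa$ has the form $c^n$ with $c\in\Fa$. From $s(c)\equiv[c]\bmod\pi$ we get $s(c^n)\in([c],\pi^n)$ and $[c^n]\in(s(c),\pi^n)$. So (\ref{EqCoefficient}) identifies $\widehat A_\Fa$ with $(\bO/\Fa)\dbl z\dbr$.
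\end{proof}

\subsection{Vector Bundles and Vector Fields}\label{SectBundles}

Vector bundles on the complete curve $\oX$ have Harder-Narasimhan filtrations \cite[Chapter 5]{FF}. Our slope is degree divided by rank, which is opposite to the sign in \cite{Hartl}. We write $\mu_{\min}$ for the smallest slope, and call a bundle \emph{positive} if all its slopes are positive.

\begin{proposition}\label{PropBundles}
Let $\CE$ and $\CE'$ be non-zero vector bundles on $\oX$.
\begin{enumerate}
\item If $\deg\CE\ge0$ then $H^0(\oX,\CE)\ne0$.
\item If all slopes of $\CE$ are $\ge0$ then $H^1(\oX,\CE)=0$.
\item If all slopes of $\CE$ are $\le0$ then $H^0(\oX,\CE)$ has finite dimension over $\kappa$.
\item We have $\mu_{\min}(\CE\otimes\CE')\ge\mu_{\min}(\CE)+\mu_{\min}(\CE')$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Embed $\CE$ into $\CO(a)^n$ with torsion cokernel, and write the cokernel as $\bigoplus_j\CO(b)/\CO(b-m_j)$ with $b\gg0$. By the vanishing of $H^1$ in Proposition~\ref{PropCurve} the map from $\CO(a)^n$ to the cokernel lifts to $\bigoplus_j\CO(b)$. So $\CE$ is the kernel of a surjection
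\[
\CO(a)^n\oplus\bigoplus_j\CO(b-m_j)\longrightarrow\bigoplus_j\CO(b)\,.
\]
Lift its matrix to $R$. For almost all $i$ we get a generically surjective map of bundles on the curve $X_i$, whose kernel is non-zero of degree at least $\deg\CE$. By (P4) the lifted matrix kills a non-zero vector over $P^\ast$. Scale this vector so that its entries lie in $R$ and one is primitive, and reduce modulo $\Fm$.

(b) By (a) and induction on the rank, $\CE$ is a successive extension of line bundles of degree $\ge0$.

(c) A non-zero section vanishes nowhere, and the quotient by it again has slopes $\le0$. So the dimension is at most the rank.

(d) Replace each $E_i$ by its unramified extension of degree $h$. This does not change $A$, and it replaces $\phi$ by $\phi^h$. Call the resulting objects $\kappa_h$, $\oP{}^{(h)}$ and $\oX_h$. By the first paragraph of the proof of Theorem~\ref{ThmLimit}, the operator $\pi^{-d}\phi$ defines a semilinear action of ${\rm Gal}(\kappa_h/\kappa)$ on $\oP{}^{(h)}_{hd}$ with invariants $\oP_d$. Thus $\oX_h=\oX\otimes_\kappa\kappa_h$, and $\CO(1)$ pulls back to $\CO(h)$. By Galois descent of the Harder-Narasimhan filtration, pullback multiplies all slopes by $h$. So we may assume that $\mu_{\min}(\CE)$ and $\mu_{\min}(\CE')$ are integers and, after twisting, that they are zero. Then $\CE$ and $\CE'$ are successive extensions of line bundles of degree $\ge0$, and so is $\CE\otimes\CE'$.
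\end{proof}

Because $\bO$ has characteristic zero, the curve $\oX$ has many vector fields. By a \emph{vector field} we mean a $\kappa$-linear derivation of $K$ which preserves all local rings of $\oX$.

\begin{proposition}\label{PropVectorFields}
Let $g\in K\smallsetminus\kappa$. As $D$ runs through the vector fields, the elements $Dg$ span a $\kappa$-vector space of infinite dimension.
\end{proposition}

\begin{proof}
By Theorem~\ref{ThmLimit} we may take $E_i=\BF_{q_i}\dpl z\dpr$ and the obvious section $s$. By (P2) every element of $\oP_1$ is then of the form $\ell(w)=\sum_n\sigma^{-n}(w)z^n$, where $w\in\Fn$ and $\sigma^N(w)\in\Fa$ for some $N$. Note that $\ell(\sigma w)=z\,\ell(w)$. Let $x$ be a zero of $g$, say of order $m\ge1$, and let $t=\ell(u)\ne0$ vanish at $x$. After multiplying $t$ by a power of $z$ we have $u\notin\Fa$, and hence $\Fa\subset u\bO$.

We claim that for every $y\in\bO$ there is a $k_0$-linear derivation $D$ of $\bO$ with $D\sigma=\sigma D$ and $Du=uy$. The elements $u_n:=\sigma^n(u)$ for $n\in\BZ$ have $\BQ$-linearly independent valuations, since $q$ is infinite. Let $F_0\subset F^\ast$ be the algebraic closure of $k_0(u_n:n\in\BZ)$. As a valued field, $F_0$ embeds into the field of Hahn series over $k_0^{\rm alg}$ whose monomials are the products of rational powers of the $u_n$. So the derivations $\partial_n=u_n\,\partial/\partial u_n$ of $F_0$ satisfy $v(\partial_na)\ge v(a)$. Each $a\in F_0$ is killed by almost all $\partial_n$. Therefore $D:=\sum_n\sigma^n(y)\partial_n$ is a derivation $\bO\cap F_0\to\bO$. It commutes with $\sigma$, because it does so on the $u_n$. Proposition~\ref{PropSection} for $B=\bO[\epsilon]/\epsilon^2$ extends it to $\bO$, proving the claim.

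As $\Fa=\Fa^2$, the derivation $D$ preserves $\Fa$. Acting on coefficients, it defines a $\kappa$-linear derivation of $\oP$ of degree zero, hence a vector field. We have $Dt=\ell(uy)$. For varying $y$ these elements span $\oP_1$ over $\kappa$, since $\Fa\subset u\bO$. Now choose $\tau\in\oP_1$ with $\tau(x)\ne0$. The function $(t/\tau)\,Dg/g$ is regular at $x$, and its value there is that of $m\,Dt/\tau$. These values span the residue field of $x$, which has infinite dimension over $\kappa$.
\end{proof}

\subsection{The Positivity Theorem}\label{SectPositivity}

We begin with a slope estimate in the manner of \cite{BM,Bost}. Let $\kappa\subset L\subset K$ be an intermediate field. Let $\mathfrak F$ be an $L$-vector space of $\kappa$-linear derivations of $L$, of dimension $r<\infty$. Let $\CF$ be a vector bundle on $\oX$ with generic fiber $\mathfrak F\otimes_LK$. Assume that for each closed point $x$ we are given a subring $L_x\subset L\cap\CO_{\oX,x}$, and a basis of $\CF_x$ consisting of commuting elements of $\mathfrak F$ which preserve $L_x$.

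\begin{lemma}\label{LemmaCount}
Assume that $\CF$ is positive and that the elements of $L$ killed by $\mathfrak F$ lie in $\kappa$. Let $w_1,\ldots,w_m\in L$ be linearly independent over $\kappa$. Let $e\ge1$ be an integer and let $\CM\subset K$ be a line bundle of degree $\le e$. Assume that each stalk $\CM_x$ has a generator $l_x\in L$ with $w_j/l_x\in L_x$ for all $j$. Then $m\le2(2er+1)^r$.
\end{lemma}

\begin{proof}
If $r=0$ then $L=\kappa$ and $m\le1$. So let $r\ge1$. For $k\ge0$ let $\CK_k\subset\CO^m$ be the saturated subsheaf whose generic fiber consists of all $(c_j)\in K^m$ with
\[
\sum_jc_j\,\partial_1\cdots\partial_n(w_j/l)\;=\;0\qquad\text{for all }0\le n<k\text{ and }\partial_1,\ldots,\partial_n\in\mathfrak F\,.
\]
By the Leibniz rule this does not depend on $l\in L^\times$.

We have $\CK_k=0$ for large $k$. Otherwise the equations for all $k$ have a common non-zero solution. Their coefficients lie in $L$, so there is a solution in $L^m$. Take one with minimal support and one entry equal to $1$. Applying an element of $\mathfrak F$ gives a solution with smaller support. So the entries lie in $\kappa$, contradicting the linear independence of the $w_j$.

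For $(c_j)$ in the generic fiber of $\CK_k$, the expression $l\sum_jc_j\,\partial_1\cdots\partial_k(w_j/l)$ is symmetric and $L$-multilinear in $\partial_1,\ldots,\partial_k$, and independent of $l$. Computing it at $x$ with $l=l_x$ and the given basis of $\CF_x$, we see that it defines an injection
\[
\CK_k/\CK_{k+1}\;\hookrightarrow\;(\Sym^k\CF)^\vee\otimes\CM\,.
\]
Since $\mu_{\min}(\CF)\ge1/r$, the target has slopes $\le e-k/r$ by Proposition~\ref{PropBundles}(d). Let $m_k$ be the rank of the source. Then
\[
0\;=\;\deg\CO^m\;\le\;\sum_km_k(e-k/r)\;\le\;e\sum_{k\le2er}m_k-e\sum_{k>2er}m_k\,.
\]
Hence $m\le2\sum_{k\le2er}m_k\le2\binom{2er+r}{r}\le2(2er+1)^r$.
\end{proof}

\begin{theorem}\label{ThmPositivity}
Let $V$ be a smooth integral quasi-projective variety over $\kappa$, and let $f:\oX\to V$ be a dominant $\kappa$-morphism. Then $f^\ast T_V$ is positive.
\end{theorem}

\begin{proof}
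By resolution of singularities we may assume that $V$ is projective. All varieties in this proof are smooth, projective and integral, and come with a dominant map from $\oX$. So their function fields are subfields of $K$. We write $\CT_V$ for the pullback of the tangent bundle to $\oX$. Let $\CF_V\subset\CT_V$ be the part of the Harder-Narasimhan filtration with positive slopes, and put $\CQ_V:=\CT_V/\CF_V$.

\smallskip
1. Call a morphism $V'\to V$ \emph{rigid} if $H^0(\oX,\CT_{V'})\to H^0(\oX,\CT_V)$ is injective. Composites of rigid morphisms are rigid. For a rigid morphism consider the induced map $\CF_{V'}\to\CF_V$. If its kernel is non-zero, it has negative degree by Proposition~\ref{PropBundles}(a). If its cokernel is non-zero, it has positive degree. So $\deg\CF_{V'}\le\deg\CF_V$, and equality forces the map to be an isomorphism. Choose a rigid $V_0\to V$ for which $\deg\CF_{V_0}$ is minimal, and let $r$ be the rank of $\CF:=\CF_{V_0}$. In characteristic zero $\CT_{V_0}\to\CT_V$ is generically surjective. So it suffices to prove that $\CF=\CT_{V_0}$, that is, $\dim V_0\le r$.

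\smallskip
2. We construct a tower $\ldots\to V_1\to V_0$ of rigid morphisms. The subbundle $\CF_{V_n}\subset\CT_{V_n}$ defines a map from $\oX$ to the Grassmannian bundle of subspaces of $T_{V_n}$. Let $V_{n+1}$ be a resolution of the closure of its image. The map from $\oX$ lifts to $V_{n+1}$ by properness. The kernel of $\CT_{V_{n+1}}\to\CT_{V_n}$ injects into $\mathcal Hom(\CF_{V_n},\CQ_{V_n})$, which has no sections. So $V_{n+1}\to V_n$ is rigid. By the choice of $V_0$ all the $\CF_{V_n}$ are identified with $\CF$.

Let $L$ be the union of the fields $\kappa(V_n)$. The generic fiber of $\CF$ is now a space of derivations $L\to K$. For a closed point $x$ let $L_{n,x}$ be the local ring of $V_n$ at the image of $x$, and put $L_x:=\bigcup_nL_{n,x}$. Choose $y_1,\ldots,y_r\in L_{0,x}$ whose differentials form a basis of $\CF_x^\vee$, and let $\partial_1,\ldots,\partial_r$ be the dual basis of $\CF_x$. On $L_{n,x}$ the $\partial_j$ are the pullbacks of the corresponding local basis of the tautological bundle on the Grassmannian. So they map $L_{n,x}$ into $L_{n+1,x}$. They are therefore derivations of $L$ which preserve $L_x$. Their $L$-span $\mathfrak F$ does not depend on $x$, since it consists of all elements of the generic fiber of $\CF$ that map $L$ into $L$.

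\smallskip
3. The $\partial_j$ commute. Indeed, restrict the bracket of two elements of $\mathfrak F$ to $\kappa(V_n)$ and project it to the generic fiber of $\CQ_{V_n}$. This map is $L$-bilinear, and by Step 2 it is regular at every $x$. So it defines a morphism $\CF\otimes\CF\to\CQ_{V_n}$, which vanishes by Proposition~\ref{PropBundles}(d). Thus on $\kappa(V_n)$ the bracket $[\partial_j,\partial_k]$ is a $K$-linear combination of $\partial_1,\ldots,\partial_r$. It kills $y_1,\ldots,y_r$, so it is zero.

\smallskip
4. Let $g\in L$ be killed by $\mathfrak F$, say $g\in\kappa(V_n)$. A vector field $D$ on $\oX$ defines a global section of $\CT_{V_n}$. The element $Dg$ depends linearly on the image of this section in $H^0(\oX,\CQ_{V_n})$. That space has finite dimension by Proposition~\ref{PropBundles}(c). So $g\in\kappa$ by Proposition~\ref{PropVectorFields}.

\smallskip
5. Let $\mathcal L$ be very ample on $V_0$ and let $w_0$ be a non-zero section. We may now apply Lemma~\ref{LemmaCount} to a basis of $w_0^{-N}H^0(V_0,\mathcal L^N)$, taking for $\CM$ the pullback of $\mathcal L^N$. It gives $\dim H^0(V_0,\mathcal L^N)=O(N^r)$. Hence $\dim V_0\le r$.
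\end{proof}

The following consequence is the finiteness statement mentioned in the introduction.

\begin{corollary}\label{CorNorthcott}
Let $\kappa\subset L\subset K$ be a field of transcendence degree $\le r$ over $\kappa$. Let $e\ge1$ and $0\ne b\in\oP_e$.
\begin{enumerate}
\item The space $\{a\in\oP_e:a/b\in L\}$ has dimension at most $2(2er+1)^r$.
\item There is an $a\in\oP_e$ such that $a/b$ is transcendental over $L$ and $a$ does not vanish at any of finitely many given points.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) Let $a_1,\ldots,a_m$ be linearly independent elements of the space. Choose a smooth projective variety $V$ with function field $\kappa(a_1/b,\ldots,a_m/b)$ on which $(a_1:\ldots:a_m)$ is a morphism. The inclusion of this field into $K$ defines a dominant map $f:\oX\to V$. Apply Lemma~\ref{LemmaCount} to $\kappa(V)$ and its local rings, to $\CF=f^\ast T_V$ with the bases given by \'etale coordinates, and to $w_j=a_j/b$ and $\CM=\sum_j\CO\cdot w_j$. The bundle $\CF$ is positive by Theorem~\ref{ThmPositivity}.

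(b) Apply (a) to the algebraic closure of $L$ in $K$. The excluded elements form finitely many proper subspaces of $\oP_e$, and $\kappa$ is infinite.
\end{proof}

\section{The Transfer Principle}\label{ChaptTransfer}

The ring $R$ is a deformation of $\oP$ over the valuation ring $\Fo$. In this chapter we show that any finitely many elements of $R$ come from a smooth $\Fo$-scheme whose special fiber is dominated by $\oX$. This allows us to move them from one deformation to the other.

\subsection{Models}\label{SectModels}

Let $\bK$ be the field of quotients of homogeneous elements of $P^\ast$ of the same degree. For a point $x\in\oX$, either closed or the generic point $\eta$, put
\[
\CO_x\;:=\;\bigl\{\,a/b:\;a,b\in R_d\text{ for some }d,\;\bar b(x)\ne0\,\bigr\}\;\subset\;\bK\,.
\]
This is a local ring with $\CO_x/\Fm\CO_x=\CO_{\oX,x}$. We say that a primitive $t\in R_1$ \emph{lies above $x$} if $\bar t(x)=0$. In this case $(t)\subset\CO_x$ denotes the ideal generated by $t/\tau$, for any $\tau\in R_1$ with $\bar\tau(x)\ne0$. By Proposition~\ref{PropR}(c) we have $\CO_x/(t)=\Fo_t$.

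By unique factorization every element of $\bK^\times$ is a product $c\prod t_j^{n_j}$, with $c\in E^\ast$ and pairwise non-proportional primitive $t_j\in R_1$. It belongs to $\CO_x$ if and only if $c\in\Fo$ and $n_j\ge0$ for all $t_j$ above $x$. So $\CO_\eta$ is a valuation ring with residue field $K$ and the same value group as $\Fo$. Each $\CO_x$ is an intersection of valuation rings, hence integrally closed.

\begin{definition}
Let $Y$ be a quasi-projective $\Fo$-scheme. A \emph{section} of $Y$ is a point $y\in Y(\bK)$ that lies in $Y(\CO_x)$ for all $x\in\oX$. Modulo $\Fm$ it defines a morphism $\bar y:\oX\to Y_\kappa$, its \emph{reduction}. A \emph{model} is a smooth integral quasi-projective $\Fo$-scheme $Y$ with a section $y$, such that $\bar y(\eta)$ is a generic point of $Y_\kappa$. Morphisms of models are required to respect the sections.
\end{definition}

For a model $Y$ we write $\CO_{Y,x}$ for its local ring at $\bar y(x)$, and $K_Y\subset K$ for the residue field of $\CO_{Y,\eta}$. By Appendix~\ref{AppValuation}\,(V3) every element of $\CO_{Y,\eta}$ is the product of an element of $\Fo$ and a unit. So $\CO_{Y,\eta}\to\CO_\eta$ is injective. Thus the function field $\bK_Y$ of $Y$ is a subfield of $\bK$, and $\CO_{Y,\eta}=\bK_Y\cap\CO_\eta$.

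\begin{lemma}\label{LemmaProjective}
The sections of $\BP^N_\Fo$ are the points $(a_0:\ldots:a_N)$, where the $a_j$ lie in some $R_d$ and the $\bar a_j$ have no common zero.
\end{lemma}

\begin{proof}
Such points are clearly sections. Conversely write a section with coordinates $a_j\in R_d$ that have no common factor of positive degree, one of them being primitive. For a closed point $x$ there is an index $k$ with $a_j/a_k\in\CO_x$ for all $j$. Then $a_k$ is primitive. A factor of $a_k$ above $x$ would divide all $a_j$. So $\bar a_k(x)\ne0$.
\end{proof}

\begin{lemma}\label{LemmaAdjoin}
Let $Y$ be a model and let $x\in\oX$. Let $g_1,\ldots,g_m\in\CO_x$ have residues in $K$ which are algebraically independent over $K_Y$. Then $Y':=Y\times\BP^{m+1}$ is a model over $Y$ in such a way that $\bar y'(x)\in Y\times\BA^{m+1}$ and the $g_j$ are the first $m$ coordinates.
\end{lemma}

\begin{proof}
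Write $g_j=a_j/b$ with $b\in R_d$, $d\ge1$ and $\bar b(x)\ne0$. By Corollary~\ref{CorNorthcott}(b) there is a $c\in R_d$ such that $\bar c$ is coprime to $\bar b$, and $\bar c/\bar b$ is transcendental over $K_Y(\bar g_1,\ldots,\bar g_m)$. Use the section $(b:a_1:\ldots:a_m:c)$.
\end{proof}

The next result says that no transcendence degree is lost in the limit.

\begin{proposition}\label{PropResidue}
Let $t_1,\ldots,t_m\in R_1$ be primitive, and let $\bL=E^\ast(t_2/t_1,\ldots,t_m/t_1)$ have transcendence degree $n$ over $E^\ast$. Then the residue field $L$ of $\bL\cap\CO_\eta$ has transcendence degree $n$ over $\kappa$.
\end{proposition}

\begin{proof}
Its transcendence degree $r$ is at most $n$, as for any valuation. The forms of degree $N$ in the $t_j$ span a subspace of $P_N^\ast$ of dimension at least $\binom{N+n}{n}$. Choose a basis as in Proposition~\ref{PropR}(b). After division by $t_1^N$ its elements lie in $\bL\cap\CO_\eta$. So Corollary~\ref{CorNorthcott}(a) gives $\binom{N+n}{n}\le2(2Nr+1)^r$ for all $N$. Hence $r\ge n$.
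\end{proof}

\subsection{Smoothening}\label{SectSmoothening}

We now treat the closed points of $\oX$. The basic operation is a variant of N\'eron's blowing-up \cite[Chapter 3]{BLR}. We choose all auxiliary coordinates generically, so that the reduction stays dominant.

\begin{lemma}\label{LemmaBlowUp}
Let $Y$ be a model, let $t$ lie above the closed point $x$, and let $f_1,f_2\in\CO_{Y,x}$ lie in the ideal $(t)$ of $\CO_x$. Then there are a model $Y'\to Y$ and an element $T\in\CO_{Y',x}$ with $T\CO_x=(t)$ which divides $f_1$ and $f_2$ in $\CO_{Y',x}$.
\end{lemma}

\begin{proof}
Let $\Spec S\subset Y$ be an affine neighborhood of $\bar y(x)$ on which $f_1$ and $f_2$ are defined. By Appendix~\ref{AppValuation}\,(V2) the map $S/(f_1,f_2)\to\CO_x/(t)=\Fo_t$ factors through a smooth $\Fo$-algebra $B$. Let $u_1,\ldots,u_m$ generate $B$, and lift their images in $\Fo_t$ to $g_1,\ldots,g_m\in\CO_x$. Fix $\tau\in R_1$ with $\bar\tau(x)\ne0$. We may change each $g_j$ by $tc/\tau^2$ with $c\in R_1$. So by Corollary~\ref{CorNorthcott}(b) we can arrange that the $\bar g_j$ are algebraically independent over $K_Y$. Lemma~\ref{LemmaAdjoin} gives a model $Y\times\BP^{m+1}$.

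By the same corollary we find $c_1,c_2\in R_1$ with the following two properties. The elements $\bar t,\bar\tau,\bar c_1,\bar c_2$ have distinct zeroes, and the section $(tc_1:tc_2:\tau^2)$ makes $Y_1:=Y\times\BP^{m+1}\times\BP^2$ a model.

The open set $U:=\Spec S\times\BA^{m+1}\times\BA^2$ contains $\bar y_1(x)$. Embed $\Spec B\times\BA^1$ into $U$ by the map $S\to B$, the generators $u_j$, the identity on the last coordinate of $\BA^{m+1}$, and the origin of $\BA^2$. This is a closed immersion of smooth $\Fo$-schemes, and its ideal contains $f_1$ and $f_2$. Extend this ideal to an ideal sheaf $\CJ$ of finite type on $Y_1$ which contains the ideal of the fiber over $(0:0:1)\in\BP^2$.

By construction $\CJ\CO_x\subset(t)$, and equality holds since $\CJ$ contains $tc_1/\tau^2$. At all other points of $\oX$ the ideal $\CJ$ becomes the unit ideal. So the section lifts to the blowing-up of $\CJ$. It lands in the preimage $Y'$ of $U\cup(Y_1\smallsetminus V(\CJ))$, which is smooth. Let $T$ be a generator of $\CJ\CO_{Y',x}$.
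\end{proof}

\begin{lemma}\label{LemmaRegular}
Let $Y$ be a model, let $x$ be a closed point, and let $g\in\bK_Y\cap\CO_x$. Then there is a model $Y'\to Y$ with $g\in\CO_{Y',x}$.
\end{lemma}

\begin{proof}
The element $g$ lies in $\CO_{Y,\eta}$, which is a localization of $\CO_{Y,x}$. So $g=f_1/f_2$ with $f_1,f_2\in\CO_{Y,x}$ and $\bar f_2\ne0$. We use induction on the order of $\bar f_2$ at $x$. If it is zero then $f_2$ is a unit. Otherwise $f_2\in(t)$ for some $t$ above $x$, and then also $f_1=gf_2\in(t)$. Apply Lemma~\ref{LemmaBlowUp} and divide $f_1$ and $f_2$ by $T$. This lowers the order by one.
\end{proof}

\begin{theorem}\label{ThmModels}
Let $t_1,\ldots,t_m\in R_1$ be primitive, and assume that the $\bar t_j$ have no common zero. Then there are a model $Y$ and a morphism $Y\to\BP^{m-1}_\Fo$ which maps the section of $Y$ to $(t_1:\ldots:t_m)$.
\end{theorem}

\begin{proof}
It suffices to find a model $Y$ such that $\bK_Y$ contains $\bL=E^\ast(t_2/t_1,\ldots,t_m/t_1)$. Indeed, the rational map $(t_1:\ldots:t_m)$ is then defined at $\bar y(\eta)$, hence at $\bar y(x)$ for all but finitely many $x$. At each remaining $x$ there is a $k$ with $t_j/t_k\in\CO_x$ for all $j$, and we apply Lemma~\ref{LemmaRegular} to these quotients. Finally we shrink the model to a quasi-compact open set on which the map is defined.

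\smallskip
1. By Proposition~\ref{PropResidue} there is a transcendence basis $g_1,\ldots,g_n\in\bL\cap\CO_\eta$ of $\bL$ over $E^\ast$ whose residues are algebraically independent over $\kappa$. Lemma~\ref{LemmaAdjoin}, applied to the model $\Spec\Fo$, gives a model $Y_0$ whose function field contains the $g_j$. By Appendix~\ref{AppValuation}\,(V4) we have $\bL=E^\ast(g_1,\ldots,g_n,\alpha)$, where $\alpha\in\CO_\eta$ is a root of a monic polynomial $G$ over $\CO_{Y_0,\eta}$ and $G'(\alpha)\in\CO_\eta^\times$. For all closed points $x$ outside a finite set $\Sigma$, the coefficients of $G$ lie in $\CO_{Y_0,x}$, and we have $\alpha\in\CO_x$ and $G'(\alpha)\in\CO_x^\times$.

\smallskip
2. Let $x\in\Sigma$. Multiply $\alpha$ by a common denominator in $\CO_{Y_0,x}\cap\CO_\eta^\times$ of the coefficients of $G$. We obtain a root $\alpha_x$ of a monic polynomial $G_x$ over $\CO_{Y_0,x}$, such that $\delta_x:=G_x'(\alpha_x)$ is a unit in $\CO_\eta$. As $\CO_x$ is integrally closed, $\alpha_x\in\CO_x$. Put
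\[
\xi_x\;:=\;\alpha_x+\delta_xw_x\qquad\text{with $w_x$ in the maximal ideal of }\CO_x\,.
\]
By Corollary~\ref{CorNorthcott}(b) we can choose the $w_x$ so that the residues $\bar\xi_x$ for $x\in\Sigma$ are algebraically independent over $K_{Y_0}$. By Taylor's formula $G_x'(\xi_x)$ is $\delta_x$ times a unit of $\CO_x$, and both
\[
e_x\;:=\;G_x(\xi_x)/G_x'(\xi_x)^2\qquad\text{and}\qquad\beta_x\;:=\;(\alpha_x-\xi_x)/G_x'(\xi_x)
\]
lie in the maximal ideal of $\CO_x$. By Lemmas~\ref{LemmaAdjoin} and \ref{LemmaRegular} there is a model $Y_1\to Y_0$ with $\xi_x,e_x\in\CO_{Y_1,x}$ for all $x\in\Sigma$. The polynomial
\[
H_x(Z)\;:=\;G_x\bigl(\xi_x+G_x'(\xi_x)Z\bigr)\big/G_x'(\xi_x)^2\;=\;e_x+Z+Z^2(\ldots)
\]
has coefficients in $\CO_{Y_1,x}$. It satisfies $H_x(\beta_x)=0$ and $H_x'(\beta_x)\in\CO_x^\times$. For $x\notin\Sigma$ the same holds with $H_x:=G$ and $\beta_x:=\alpha$. In all cases $\bK_{Y_1}(\beta_x)=\bK_{Y_1}(\alpha)$. (Compare \cite{Artin}.)

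\smallskip
3. For each closed point $x$ adjoin a root of $H_x$ to an affine neighborhood of $\bar y_1(x)$ and invert $H_x'$. This gives an affine scheme, \'etale over $Y_1$, with an $\CO_x$-valued point $\beta_x$. Let $U_x$ be the connected component containing this point. Since $Y_1$ is normal, $U_x$ is normal and integral, and its function field is $\bK_{Y_1}(\alpha)$. By Zariski's Main Theorem it is an open subscheme of the normalization of $Y_1$ in this field. The tautological $\bK$-valued point lies in $U_x(\CO_{x'})$ for $x'=x$ and for all but finitely many other $x'$. So it is a section of a finite union $Y$ of the $U_x$. The scheme $Y$ is separated, quasi-compact and \'etale over $Y_1$. Hence it is quasi-projective and is a model. Its function field contains $\bL$.
\end{proof}

\subsection{Lifting}\label{SectLifting}

The following form of Hensel's lemma produces exact solutions for finite $p$.

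\begin{proposition}\label{PropHensel}
Let $Y$ be a smooth quasi-projective $\Fo$-scheme, and let $\bar y:\oX\to Y_\kappa$ be a $\kappa$-morphism with $H^1(\oX,\bar y^\ast T_{Y_\kappa})=0$. Then $\bar y$ is the reduction of a section of $Y$.
\end{proposition}

\begin{proof}
Realize $Y$ as an open subscheme of the zero scheme in $\BP^N_\Fo$ of a tuple $\Phi=(\Phi_1,\ldots,\Phi_k)$ of forms of the same degree $e$. The map $\bar y$ is given by some $\bar a\in\oP{}_d^{N+1}$ without common zero and with $\Phi(\bar a)=0$. Choose a lift $a^0\in R_d^{N+1}$. We must find a lift $a$ with $\Phi(a)=0$. We extend $\nu$ to tuples by taking the minimum.

\smallskip
1. Let $a$ be any lift of $\bar a$ with $\Phi(a)\ne0$. Write $\Phi(a)=cb$, where $c\in\Fm$ and $b\in R_{de}^k$ has finite valuation. We claim that there is a $u\in R_d^{N+1}$ with $\Phi(a+cu)\equiv0$ modulo $c\Fm R$. By Taylor's formula this means $d\Phi(\bar a)\,\bar u=-\bar b$.

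The kernel of $d\Phi(\bar a):\CO(d)^{N+1}\to\CO(de)^k$ is an extension of $\bar y^\ast T_{Y_\kappa}$ by $\CO$, so its $H^1$ vanishes. It is therefore enough to solve the equation in the stalk at each $x$. Choose $\tau\in R_1$ with $\bar\tau(x)\ne0$. Then $a/\tau^d$ is a point of the punctured affine cone over $Y$ with values in $\CO_x/c\CO_x$. This cone is smooth over $\Fo$, so the point lifts along the square zero extension $\CO_x/c\Fm\CO_x\to\CO_x/c\CO_x$. The lift is a local solution, and the claim follows.

\smallskip
2. We may assume $\Phi(a^0)\ne0$. Then $M:=\frac12\nu(\Phi(a^0))$ is positive and infinite. By Step 1 the following holds.
\begin{quote}
For every $a\in(P_d^\ast)^{N+1}$ with $\nu(a-a^0)\ge M$ and $\Phi(a)\ne0$ there is an $a'$ with $\nu(a'-a)\ge\nu(\Phi(a))-M$ and $\nu(\Phi(a'))\ge\nu(\Phi(a))+1$.
\end{quote}
This is a first order statement, so it holds for almost all $i$. Fix such an $i$ and iterate, starting from $a^0$. Either we reach a zero of $\Phi$, or we obtain a sequence $a^j$ with $\nu(\Phi(a^j))\ge2M+j$ and $\nu(a^{j+1}-a^j)\ge M+j$. It converges, since $P_d$ is complete. In both cases $\Phi$ has a zero $a$ with $\nu(a-a^0)\ge M$. The class of these zeroes in the ultraproduct is the desired lift.
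\end{proof}

\subsection{Transfer of Period Sentences}\label{SectMain}

Let $(E'_i,\pi'_i)$ be a second sequence of local fields with the same residue fields as the $E_i$. We keep the fields $F_i$ and mark the resulting objects with a prime. By the theorem of Ax and Kochen (Appendix~\ref{AppModel}) there is an isomorphism of valued fields $\iota:E^\ast\to E'^\ast$ which maps $\pi$ to $\pi'$ and induces the identity on $k_0$. We use it to identify $E^\ast$ with $E'^\ast$ and $\Fo$ with $\Fo'$.

\begin{theorem}\label{ThmEmbedding}
Every finitely generated graded $E^\ast$-subalgebra of $P^\ast$ is isomorphic to a graded $E^\ast$-subalgebra of $P'^\ast$.
\end{theorem}

\begin{proof}
Choose coefficient fields which correspond under $\iota$. Theorem~\ref{ThmLimit} then gives an isomorphism of graded $\kappa$-algebras $\oP\cong\oP{}'$, by which we identify $\oX$ with $\oX{}'$.

By Proposition~\ref{PropR}(a) it suffices to treat $E^\ast[t_1,\ldots,t_m]$ with $t_j$ as in Theorem~\ref{ThmModels}. Let $(Y,y)$ be the model provided by that theorem. Since $\bar y$ dominates a component of $Y_\kappa$, the bundle $\bar y^\ast T_{Y_\kappa}$ is positive by Theorem~\ref{ThmPositivity}. Its $H^1$ vanishes by Proposition~\ref{PropBundles}(b). Now apply Proposition~\ref{PropHensel} to the second sequence of fields. It yields a section $y'\in Y(\bK')$ with the same reduction $\bar y$. In particular $(Y,y')$ is again a model.

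The image of $y'$ in $\BP^{m-1}$ reduces to $(\bar t_1:\ldots:\bar t_m)$. By Lemma~\ref{LemmaProjective} it has the form $(t'_1:\ldots:t'_m)$ with $t'_j\in R'_1$. Both $y$ and $y'$ embed the function field of $Y$. So a form over $E^\ast$ vanishes at $(t_j)$ if and only if it vanishes on $Y_{E^\ast}$, and this holds if and only if it vanishes at $(t'_j)$. Thus $t_j\mapsto t'_j$ defines an isomorphism $E^\ast[t_1,\ldots,t_m]\cong E^\ast[t'_1,\ldots,t'_m]$.
\end{proof}

\begin{theorem}\label{ThmMain}
For every period sentence $\psi$ there is a bound $p_0$ with the following property. Let $E$ and $E'$ be local fields with uniformizers $\pi$ and $\pi'$ and with the same residue field $\BF_q$, of characteristic $p>p_0$. Then for every $F$ the sentence $\psi$ holds in $(E,\pi,F)$ if and only if it holds in $(E',\pi',F)$.
\end{theorem}

\begin{proof}
Otherwise there is a sequence of counterexamples with $p\to\infty$, and we form its ultraproduct. Let $S$ be a period system and let $h\in(E^\ast)^m$. By \L o\'s's theorem, ${\rm Sol}_S(h)$ holds in the ultraproduct if and only if $S(h,x)$ has a solution in $P^\ast$. An injective homomorphism of graded $E^\ast$-algebras preserves equations and linear independence. So by Theorem~\ref{ThmEmbedding} a solution in $P^\ast$ yields a solution of $S(\iota h,x)$ in $P'^\ast$. The converse holds by symmetry. Thus $\iota$ respects all the predicates ${\rm Sol}_S$, and $\psi$ has the same truth value in the two ultraproducts. By \L o\'s's theorem this contradicts the choice of the sequence.
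\end{proof}

\begin{remark}\label{RemOpen}
To transfer all first order sentences about $P$ by this method, one would have to extend a given embedding to larger subalgebras. This calls for a version of Theorem~\ref{ThmModels} relative to a subfield of $\bK$. Our proof of Proposition~\ref{PropResidue} rests on the existence of orthogonal bases over $E^\ast$, and we have no substitute for it in the relative situation.
\end{remark}

\section{Period Spaces}\label{ChaptApplications}

We finally spell out two geometric instances of Theorem~\ref{ThmMain}. Let $H=\BA^m_{\BZ[z]}$. For a scheme $W$ over $H$ and a point $h\in E^m$ we write $W_h$ for the fiber over $(\pi,h)$. We call a property of $h$ \emph{transferable} if it is defined, uniformly in $(E,\pi,F)$, by a Boolean combination of predicates ${\rm Sol}_S$. By Theorem~\ref{ThmMain}, every first order statement about the valued field $E$ which involves finitely many transferable properties has the same truth value for $E$ and $E'$ when $p$ is large.

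\subsection{Maps from the Curve to a Variety}

\begin{theorem}\label{ThmMaps}
Let $V\subset\BP^N_H$ be locally closed and let $d\ge1$. The existence of an $E$-morphism $f:X\to V_h$ with $\deg f^\ast\CO(1)=d$ is a transferable property of $h$.
\end{theorem}

\begin{proof}
Let $V$ be defined by the vanishing of forms $\Phi_j$ and the non-vanishing of at least one of the forms $\Psi_1,\ldots,\Psi_k$, which we take of the same degree $e\ge1$. A morphism $f$ is given by a tuple $a\in P_d^{N+1}$ such that $\Phi_j(a)=0$ and the $\Psi_j(a)$ have no common zero. If they have none, two $E$-linear combinations of them are coprime, and the ideal generated by these two contains $P_{2de}$ because $H^1(X,\CO)=0$. So the second condition holds if and only if there are linearly independent $t,\tau\in P_1$ and elements $u_j,u'_j\in P_{de}$ with
\[
\sum_ju_j\Psi_j(a)=t^{2de}\qquad\text{and}\qquad\sum_ju'_j\Psi_j(a)=\tau^{2de}\,.
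\]
This is a period system.
\end{proof}

\subsection{Families of Hodge-Pink Structures}

Fix integers $w_1\ge\ldots\ge w_n\ge0$ with $k:=w_1\ge1$. Let ${\rm Fl}$ be the flag variety of $\GL_n$ whose base point is the filtration ${\rm Fil}^i=\langle e_j:w_j\ge i\rangle$. Let $x\in X$ be a closed point with local parameter $\xi$. Its completed local ring $\widehat\CO_x$ is a ring $B^+_{dR}$ in mixed characteristic, and $F\dbl z-\zeta\dbr$ in equal characteristic. For $g\in\GL_n(\widehat\CO_x)$ the lattice
\[
\Fq_g\;:=\;g\cdot\bigoplus_j\xi^{-w_j}\widehat\CO_x\,e_j
\]
depends only on the image of $g$ in ${\rm Fl}(\widehat\CO_x/\xi^k)$. In equal characteristic these lattices are all the Hodge-Pink structures with weights $-w_j$, that is, the points of the space of Hodge-Pink structures from \cite[\S3.1]{Hartl}. For $k=1$ they are simply the points of the flag variety with values in the residue field of $x$.

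Let $\CE_g$ be the modification of $\CO_X^n$ at $x$ defined by $\Fq_g$. We call a locally closed subscheme of ${\rm Fl}_E$ \emph{admissible} if $\CE_g$ is semistable for all $x$ and all its points with values in $\widehat\CO_x/\xi^k$. If $\lambda=\frac1n\sum w_j$ is an integer, semistability of $\CE_g$ means that $\Fq_g$ lies in the admissible locus for the isocrystal whose Frobenius is $\pi^\lambda$ times the standard one; see \cite[Theorem 2.4.7]{Hartl}.

\begin{theorem}\label{ThmPeriodSpaces}
Let $W\subset{\rm Fl}\times H$ be locally closed. The following properties of $h$ are transferable:
\begin{enumerate}
\item for a given finite set of pairs $(r,e)$, there are an $x$ and a point of $W_h(\widehat\CO_x/\xi^k)$ such that $\CE_g$ has a subsheaf of rank $r$ and degree $\ge e$ for each of these pairs,
\item the scheme $W_h$ is admissible.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) We describe $x$ by linearly independent elements $t,\tau\in P_1$ with $\xi=t/\tau$. By (P3) the space $\tau^{-k}P_k$ maps onto $\widehat\CO_x/\xi^k$, so we may take the entries of $g$ in it. That $g$ is invertible and defines a point of $W_h$ means that certain homogeneous expressions in the entries are divisible by $t^k$, and that one of finitely many others is not divisible by $t$. Divisibility is an equation with an auxiliary unknown. So is non-divisibility, because by (P3) an element $b\in P_d$ is prime to $t$ if and only if $ab+a't=\tau^{d+1}$ is solvable with $a\in P_1$ and $a'\in P_d$.

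A subsheaf of rank $r$ and degree $\ge e$ exists if and only if $(\wedge^r\CE_g)(-e)$ has a non-zero decomposable section. Such a section is a non-zero vector $s$ with $\binom nr$ entries in $P_{rk-e}$ that satisfies the Pl\"ucker equations and the following condition. For each $r$-element set $I$, the $I$-th coordinate of $(\wedge^rg)^{-1}s$ vanishes at $x$ to order at least $rk-\sum_{j\in I}w_j$. Here we may replace the inverse by the adjugate matrix. So (a) is a finite disjunction of predicates ${\rm Sol}_S$.

(b) The scheme $W_h$ fails to be admissible if and only if (a) holds for one of the finitely many pairs with $0<r<n$ and $\frac rn\sum w_j<e\le rk$.
\end{proof}

Since the parameters may be quantified, the theorem also covers statements about all subschemes of bounded complexity at once. For example, fix $m$ and $\delta$, and consider the assertion that no closed subscheme of ${\rm Fl}_E$ of dimension $m$ cut out by forms of degree $\le\delta$ is admissible. For large $p$ it is true over $\BQ_p$ if and only if it is true over $\BF_p\dpl z\dpr$.

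\appendix

\section{Background from Model Theory and Valuation Theory}

\subsection{Ultraproducts}\label{AppModel}

By \L o\'s's theorem a first order statement holds in an ultraproduct if and only if it holds for almost all $i$, that is, for a set of indices in the ultrafilter. Our ultraproducts are \emph{$\aleph_1$-saturated}. This means that a countable system of first order conditions in countably many unknowns is solvable as soon as every finite subsystem is.

In Section~\ref{SectUltra} we assumed that $E^\ast$ and $F^\ast$ have cardinality $\aleph_1$. This is harmless, as is the use of the continuum hypothesis in \cite{AK}. Namely, given a sequence of counterexamples to Theorem~\ref{ThmAinf} or \ref{ThmMain}, pass to a forcing extension which collapses a sufficiently large cardinal to $\aleph_1$ by countable conditions. It adds no new countable sequences of old elements. So the $F_i$ remain complete, the rings $A$ and $P$ are unchanged, and so are the ultrafilter and the ultraproducts. Thus the sequence still consists of counterexamples, and in the extension the assumption holds.

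Under this assumption the isomorphism theorem of Ax and Kochen \cite{AK,Kochen} applies. If $E_i$ and $E'_i$ are local fields with the same residue fields and $p_i\to\infty$, it gives an isomorphism of valued fields $E^\ast\to E'^\ast$ which induces the identity on the residue field and the value group, and maps $\pi$ to $\pi'$.

\subsection{Valuation Rings in Residue Characteristic Zero}\label{AppValuation}

Let $O\subset O'$ be an extension of valuation rings containing $\BQ$.

\begin{itemize}
\item[(V1)] If the fraction field of $O$ is algebraically closed, then the cotangent complex of $O'$ over $O$ has no homology in positive degrees, and $\Omega_{O'/O}$ is torsion free. This is due to Gabber and Ramero~\cite[Theorems 6.5.8 and 6.5.20]{GR}.

\item[(V2)] If $O'$ is henselian and has the same value group as $O$, then $O'$ is a filtered colimit of smooth $O$-algebras. Hence every map from a finitely presented $O$-algebra to $O'$ factors through a smooth one. For immediate extensions this is \cite[Theorem 2]{Popescu}. One reduces to that case by lifting a transcendence basis of the residue field extension, and then lifting the remaining algebraic extension by Hensel's lemma.

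\item[(V3)] A smooth $O$-scheme is normal. Its local ring at a generic point of the special fiber is a valuation ring with the same value group as $O$. Indeed, for affine space this is the ring of the Gauss valuation, and the property is preserved by local \'etale extensions.

\item[(V4)] Assume that the extension of fraction fields is finite and that the value groups agree. Then this field extension is generated by some $\alpha\in O'$ whose minimal polynomial $G$ has coefficients in $O$ and satisfies $G'(\alpha)\in O'^\times$. To see this, take $\alpha$ integral over $O$ such that its residue in $O'$ is a non-zero primitive element, and its residue for every other extension of the valuation is zero. There is no defect in residue characteristic zero. So the characteristic polynomial of $\alpha$ reduces to the minimal polynomial of $\bar\alpha$ times a power of the variable. It thus has $\alpha$ as a simple root with unit derivative, and equals $G$.
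\end{itemize}

\end{document}
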